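\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}{Example}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\head}{\mathrm{head}}
\newcommand{\mincut}{\mathrm{mincut}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\hClin}{\widehat{\mathcal{C}}_{\mathrm{lin}}}

\begin{document}

\title{Secure Network Function Computation for Linear Functions: The Capacity for Target-Function Security and the Linear Capacity for All Linear Security Functions}
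\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sink node of a directed acyclic network must compute with zero error the sum over $\Fq$ of the messages of $s$ source nodes. A wiretapper who observes any $r$ edges must learn nothing about a given security function of these messages. Let $C_{\min}$ be the smallest minimum cut between one source and the sink, and let $C_{\min}^S$ be the minimum cut between all the sources and the sink. When the security function is the sum itself (target-function security), Bai, Guang and Yeung proved an upper bound on the secure computing capacity and the lower bound $C_{\min}-r$. We determine this capacity for every network, field and security level: it is $\min\{C_{\min},\max\{C_{\min}^S-r,0\}\}$. We then allow an arbitrary vector-linear security function, which includes the identity function (source security), and determine the capacity of linear codes on every network. It is given by a minimum over assignments of subspaces of $\Fq^s$ to the nodes. Together with an upper bound valid for all codes, this yields the unrestricted capacity when the security function is any partial sum, and for source security with two sources, where the capacity need not be an integer. Finally, we prove that over every finite field there is a network on which, under source security, a nonlinear code has a higher rate than the linear capacity.
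\end{abstract}

\section{Introduction}

Secure network function computation, introduced by Guang, Bai and Yeung \cite{PartI}, asks how fast a function of distributed data can be delivered through a wiretapped network. Messages originate at a set $S$ of source nodes of a directed acyclic graph. A sink node $\rho$ has to recover a \emph{target function} $f$ of them without error, while the traffic on any $r$ edges has to be independent of a \emph{security function} $\zeta$. The integer $r$ is the \emph{security level}. The model combines secure network coding \cite{CaiYeung,ESS} with network function computation \cite{AFKZ}.

The basic target function is the algebraic sum over a finite field. Without a wiretapper, its computing capacity is $C_{\min}$, the smallest minimum cut between a single source and $\rho$ (see \cite{PartI}). \emph{Source security}, where $\zeta$ is the identity, was studied in \cite{PartI}. \emph{Target-function security}, where $\zeta=f$, was studied by Bai, Guang and Yeung \cite{PartII}. Each paper gives a cut-set upper bound and codes of rate $C_{\min}-r$. Write $C_{\min}^S$ for the minimum cut between $S$ and $\rho$. For $r\le C_{\min}^S$, the results of \cite{PartII} place the capacity for target-function security between $C_{\min}-r$ and $\min\{C_{\min},C_{\min}^S-r\}$. These values agree only if $r=0$ or $C_{\min}=C_{\min}^S$.

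Xu, Ge and Liu \cite{XGL} considered target-function security without keys. For source security, they proposed adding to the cut-set argument a second cut that blocks the remaining sources. Xu, Chen and Ge \cite{XCG} gave upper bounds and constructions for vector-linear target and security functions, and showed that the upper bound of \cite{PartI} can be strictly improved. Zhou and Fu \cite{ZhouFu} gave an upper bound for arbitrary functions and further constructions in the vector-linear case. On general networks, these works provide bounds rather than capacities. Our results and their organization are as follows.

\begin{itemize}
\item Section~\ref{sec:pre} describes the model. A linear security function is specified there by a subspace $Z\subseteq\Fq^s$.
\item Section~\ref{sec:upper} proves two upper bounds. The first uses several cuts at once and holds for all codes. The second replaces cuts by assignments of subspaces to the nodes and holds for linear codes.
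\item Section~\ref{sec:target} settles the problem of \cite{PartII}. The capacity for target-function security is always
\[
\min\big\{C_{\min},\,(C_{\min}^S-r)^+\big\},\qquad\text{where } x^+\triangleq\max\{x,0\}.
\]
In particular, the upper bound in \cite[Theorem~1]{PartII} is tight in all cases.
\item Section~\ref{sec:linear} shows that our second upper bound is achievable for every $Z$. This determines the linear capacity for all linear security functions, and hence for the problem of \cite{PartI}. The main tool is the characterization of noncommutative rank by shrunk subspaces \cite{FR,IQS1,IQS2}.
\item Section~\ref{sec:compare} compares linear and nonlinear codes. Linear codes are optimal for protecting a partial sum, and for source security with two sources. For source security in general they are not optimal, whatever the field. The example adapts the nonlinear index codes of Lubetzky and Stav \cite{LS}.
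\item Section~\ref{sec:concl} summarizes the results and states what remains open.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{The Network}

We use the model of \cite{PartI,PartII}. A network $\mN$ is a finite directed acyclic graph $(\mathcal V,\mE)$, possibly with parallel edges, with source nodes $S=\{\sigma_1,\dots,\sigma_s\}$ and a sink node $\rho\notin S$. Sources have no input edges, and every node other than $\rho$ has a path to $\rho$. We identify $\sigma_i$ with its index $i$ when convenient. The input and output edges of a node $v$ form the sets $\In(v)$ and $\Out(v)$. For $A\subseteq\mathcal V$, let $\partial A$ be the set of edges with tail in $A$ and head outside $A$. We fix a topological order $\prec$ on $\mE$ and put
\[
C_{\min}\triangleq\min_{i}\mincut(\sigma_i,\rho),\qquad
C_{\min}^S\triangleq\mincut(S,\rho),\qquad
\mW_r\triangleq\{W\subseteq\mE:|W|\le r\}.
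\]

\subsection{Linear Target and Security Functions}

The target function is $f(m_1,\dots,m_s)=\sum_i m_i$ over $\Fq$. A linear function with nonzero coefficients reduces to this one by rescaling the messages.\footnote{A node with coefficient zero holds no argument of $f$. We do not regard it as a source, so it generates no keys.} Given a nonzero subspace $Z\subseteq\Fq^s$, the security function $\zeta$ lists the values $\sum_i z_im_i$ as $z$ runs through a basis of $Z$. Let $\one_I$ be the indicator vector of $I\subseteq S$, let $\one=\one_S$, and let $\langle\cdot\rangle$ denote linear span. Target-function security is the case $Z=\langle\one\rangle$, and source security is the case $Z=\Fq^s$.

\subsection{Secure Network Codes}

In an $(\ell,n)$ code, $\sigma_i$ holds a uniform message $M_i\in\Fq^\ell$ and a key $K_i$ that is uniform on a finite set. All messages and keys are mutually independent. Each edge $e$ carries a vector $Y_e\in\Fq^n$. It is a function of $(M_i,K_i)$ if $\tail(e)=\sigma_i$, and of $Y_{\In(\tail(e))}$ otherwise. Here $Y_E=(Y_e:e\in E)$ for $E\subseteq\mE$. The code is \emph{admissible} if it meets two conditions:
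\begin{itemize}
\item \emph{computability}: a decoding function maps $Y_{\In(\rho)}$ to $\sum_iM_i$ for all values of the messages and keys;
\item \emph{security}: $Y_W$ is independent of $\zeta(M_1,\dots,M_s)$ for every $W\in\mW_r$.
\end{itemize}
The code is \emph{linear} if each key ranges over an $\Fq$-vector space and all encoding functions are $\Fq$-linear. The \emph{secure computing capacity} $\hC(\mN,r,Z)$ is the supremum of $\ell/n$ over admissible codes, where $\ell=0$ is allowed. The \emph{linear capacity} $\hClin(\mN,r,Z)$ is the supremum over admissible linear codes.

By choosing a basis of $\F_{q^L}$ over $\Fq$, an admissible linear $(\ell,n)$ code over $\F_{q^L}$ becomes an admissible linear $(\ell L,nL)$ code over $\Fq$. We may therefore construct codes over any finite extension of $\Fq$. Entropies are taken to base $q$.

\section{Upper Bounds on the Secure Computing Capacity}\label{sec:upper}

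\subsection{An Upper Bound for Arbitrary Codes}

A \emph{cut system} consists of a partition of $S$ into nonempty blocks $I_1,\dots,I_k$, node sets $A_j\supseteq I_j$, and a set $W\in\mW_r$. The sets $A_j$ may overlap. Put $J=\{j:\rho\notin A_j\}$. We call the system \emph{valid} if
\begin{enumerate}
\item $J\ne\emptyset$, and $\one_{I_j}\in Z$ for all $j\in J$;
\item every edge of $W$ lies in some $\partial A_j$, and no edge of $W$ has both ends in the same set $A_j$.
\end{enumerate}

\begin{thm}\label{thm:cuts}
We have $\hC(\mN,r,Z)\le C_{\min}$, and every valid cut system satisfies
\begin{equation}\label{eq:cuts}
\hC(\mN,r,Z)\le\frac{\sum_{j=1}^k|\partial A_j|-|W|}{|J|}.
\end{equation}
\end{thm}

\begin{IEEEproof}
Fix an admissible $(\ell,n)$ code and a cut system. Let $C_j=\partial A_j$ and $F_j=\sum_{i\in I_j}M_i$. Let $X_j$ collect the messages and keys of $I_j$, and let $X_{-j}$ collect all the others. We use the following fact.
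\begin{quote}
$(*)$ If $e$ does not have both ends in $A_j$, then $Y_e$ is a function of $X_{-j}$ and $(Y_d:d\in C_j,\ d\preceq e)$.
\end{quote}
Indeed, if $\tail(e)\in A_j$, then $e\in C_j$. Otherwise, either $\tail(e)$ is a source outside $I_j$, or induction along $\prec$ applies to all the edges of $\In(\tail(e))$.

For $j\in J$, fact $(*)$ applies to the input edges of $\rho$. Hence $(Y_{C_j},X_{-j})$ determines $\sum_iM_i$, and therefore $F_j$. Since $F_j$ is uniform and independent of $X_{-j}$, we get $\ell\le n|C_j|$. This did not use validity. Taking a singleton block and a minimum cut for it gives $\ell/n\le C_{\min}$.

Now let the system be valid, and put $G=(Y_W,(F_j)_{j\in J})$. Security and condition 1 give $H(G)=H(Y_W)+|J|\ell$. By condition 2, fact $(*)$ and the previous paragraph, $G$ is a function of $(Y_{C_j},X_{-j})$ for each $j=1,\dots,k$. Since $X_1,\dots,X_k$ are independent and determine $G$,
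\begin{align}
H(Y_W)+|J|\ell&=\sum_{j=1}^kI(G;X_j\mid X_1,\dots,X_{j-1})\le\sum_{j=1}^kI(G;X_j\mid X_{-j})\nonumber\\
&\le\sum_{j=1}^kH(Y_{C_j}\mid X_{-j})=\sum_{j=1}^k\sum_{e\in C_j}h_{j,e},\label{eq:chain}
\end{align}
where $h_{j,e}\triangleq H\big(Y_e\mid X_{-j},(Y_d:d\in C_j,\ d\prec e)\big)\le n$.

For each $e\in W$, choose $j(e)$ with $e\in C_{j(e)}$. By $(*)$, the conditioning in $h_{j(e),e}$ determines $Y_d$ for every $d\in W$ with $d\prec e$. Thus
\[
\sum_{e\in W}h_{j(e),e}\le\sum_{e\in W}H\big(Y_e\mid(Y_d:d\in W,\ d\prec e)\big)=H(Y_W).
\]
Bounding each of the other $\sum_j|C_j|-|W|$ terms in \eqref{eq:chain} by $n$ proves \eqref{eq:cuts}.
\end{IEEEproof}

Take $k=1$, let $\partial A_1$ be a minimum cut between $S$ and $\rho$, and let $W$ consist of $\min\{r,C_{\min}^S\}$ of its edges. This recovers the upper estimate in \cite[Corollary~2]{PartII}.

\begin{cor}\label{cor:target}
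$\hC(\mN,r,\langle\one\rangle)\le\min\{C_{\min},(C_{\min}^S-r)^+\}$.
\end{cor}

\subsection{An Upper Bound for Linear Codes}

For a family $U=(U_v:v\in\mathcal V)$ of subspaces of $\Fq^s$, define
\[
c_e(U)\triangleq\dim\big(U_{\tail(e)}+U_{\head(e)}\big)-\dim U_{\tail(e)},\qquad c(U)\triangleq\sum_{e\in\mE}c_e(U).
\]
Let $\overline U$ be the family with $\overline U_v=U_v+\langle\one\rangle$. Then $c_e(U)-c_e(\overline U)\in\{0,1\}$, and the difference is $1$ exactly when
\begin{equation}\label{eq:save}
\one\notin U_{\tail(e)}\quad\text{and}\quad\one\in U_{\tail(e)}+U_{\head(e)}.
\end{equation}
We call $U$ a \emph{labeling} if $\{0\}\ne U_\rho\subseteq Z$ and, for each $i$, every vector in $U_{\sigma_i}$ has $i$th coordinate zero. Put
\begin{equation}\label{eq:Gamma}
\gamma(U)\triangleq\max\big\{c(U)-r,\ c(\overline U)\big\},\qquad
\Gamma(\mN,r,Z)\triangleq\min\Big\{C_{\min},\ \min_{U}\frac{\gamma(U)}{\dim U_\rho}\Big\},
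\end{equation}
where $U$ runs through the finitely many labelings.

\begin{thm}\label{thm:linupper}
$\hClin(\mN,r,Z)\le\Gamma(\mN,r,Z)$.
\end{thm}

\begin{IEEEproof}
The bound $C_{\min}$ is in Theorem~\ref{thm:cuts}. Fix an admissible linear $(\ell,n)$ code and a labeling $U$. For $u\in\Fq^s$, let $Y_e[u]$ be the vector carried by $e$ when each $\sigma_i$ uses $(u_iM_i,u_iK_i)$ in place of $(M_i,K_i)$. It is linear in $u$, and $Y_e[\one]=Y_e$.

Exactly $c(U)-c(\overline U)$ edges satisfy \eqref{eq:save}. Let $W$ consist of $\min\{r,c(U)-c(\overline U)\}$ of them, so that $c(U)-|W|=\gamma(U)$. Put $U'_e=\overline U_{\tail(e)}$ for $e\in W$, and $U'_e=U_{\tail(e)}$ otherwise. Let $R_e$ be a smallest set of vectors that, together with $U'_e$, spans $U'_e+U_{\head(e)}$. Then $\sum_e|R_e|=\gamma(U)$, so $D\triangleq(Y_e[u]:e\in\mE,\ u\in R_e)$ has entropy at most $n\gamma(U)$.

We claim that $(Y_W,D)$ determines $Y_e[u]$ for all $e$ and all $u\in U_{\head(e)}$, and argue by induction along $\prec$. Let $u\in U_{\tail(e)}$. If $\tail(e)$ is a source, then $Y_e[u]=0$. Otherwise $Y_e[u]$ is computed from the vectors $Y_d[u]$, $d\in\In(\tail(e))$, which are already determined. We also know $Y_e[u]$ for $u\in R_e$, and $Y_e[\one]$ if $e\in W$. The claim follows by linearity.

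Applying the decoding function to $Y_{\In(\rho)}[u]$, we see that $(Y_W,D)$ determines $\sum_iu_iM_i$ for all $u\in U_\rho$. These sums have joint entropy $\ell\dim U_\rho$, and they are jointly independent of $Y_W$ because $U_\rho\subseteq Z$. Hence $\ell\dim U_\rho\le H(D)\le n\gamma(U)$.
\end{IEEEproof}

\section{Construction of Optimal Codes for Target-Function Security}\label{sec:target}

\begin{thm}\label{thm:main}
For every network $\mN$, every field $\Fq$ and every $r\ge0$,
\[
\hC(\mN,r,\langle\one\rangle)=\hClin(\mN,r,\langle\one\rangle)=\min\big\{C_{\min},\,(C_{\min}^S-r)^+\big\}.
\]
The capacity is attained by a linear code with $n=1$ over every finite extension $\F$ of $\Fq$ with $|\F|>|\mW_r|+s$.
\end{thm}

By Corollary~\ref{cor:target}, it suffices to construct an admissible $(\ell,1)$ code over $\F$ when
\[
\ell\triangleq\min\{C_{\min},C_{\min}^S-r\}\ge1 .
\]
The construction in \cite{PartII} starts from a code of rate at most $C_{\min}$ and gives up $r$ of its dimensions. We keep its greedy choice of decoding vectors. The difference is that we make this choice inside a space of dimension at least $C_{\min}^S$, and fix the encoders at the sources only afterwards.

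\subsection{Code Construction}\label{subsec:construction}

Let the output edges of $\sigma_i$ carry the coordinates of a row vector $x_i\in\F^{\Out(\sigma_i)}$, and put $x=(x_1,\dots,x_s)$. Every other edge $e$ carries $y_e=\sum_{d\in\In(\tail(e))}a_{d,e}y_d$. Thus every edge carries $y_e=x\cdot h_e$ for some column vector $h_e$. Write $\mH_W=\langle h_e:e\in W\rangle$ and $\mH=\mH_{\In(\rho)}$. Let $\pi_i$ be the projection onto the coordinates in $\Out(\sigma_i)$.

\emph{Step 1.} Choose the coefficients $a_{d,e}\in\F$ so that
\begin{equation}\label{eq:ranks}
\dim\mH\ge C_{\min}^S,\qquad\dim\pi_i(\mH)\ge C_{\min}\quad(1\le i\le s).
\end{equation}

\emph{Step 2.} Choose $b_1,\dots,b_\ell\in\mH$ in turn so that, with $\mB_j=\langle b_1,\dots,b_j\rangle$ and $\mB_0=\{0\}$,
\begin{equation}\label{eq:greedy}
b_j\notin\mH_W+\mB_{j-1}\quad(W\in\mW_r),\qquad\pi_i(b_j)\notin\pi_i(\mB_{j-1})\quad(1\le i\le s).
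\end{equation}
Put $T=[\,b_1\ \cdots\ b_\ell\,]$ and $T_i=[\,\pi_i(b_1)\ \cdots\ \pi_i(b_\ell)\,]$. Each $T_i$ has rank $\ell$.

\emph{Step 3.} The source $\sigma_i$ draws $x_i$ uniformly from the solutions of $x_iT_i=M_i$. To do so, it adds a key that is uniform on the left kernel of $T_i$ to a fixed linear solution. This encoder is linear, and it makes $x$ uniform on its whole space.

\medskip\noindent\textbf{Verification of the Computability Condition:}
We have $xT=\sum_ix_iT_i=\sum_iM_i$. The columns of $T$ lie in $\mH$, so $xT$ is a linear function of $y_{\In(\rho)}$.

\medskip\noindent\textbf{Verification of the Security Condition:}
For $W\in\mW_r$, condition \eqref{eq:greedy} says that $b_1,\dots,b_\ell$ are linearly independent modulo $\mH_W$. As $x$ is uniform, $xT$ is then uniform given any value of $y_W$. So $y_W$ is independent of $\sum_iM_i$.

\subsection{Existence and the Required Field Size}

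For Step 1 we use the algebraic method of \cite{KM,Ho}. By Menger's theorem, there are $C_{\min}^S$ edge-disjoint paths from $S$ to $\rho$. Consider the minor of $[\,h_e:e\in\In(\rho)\,]$ whose rows are the first edges of these paths and whose columns are their last edges. It equals $\pm1$ when the coefficients simply route along the paths, so it is a nonzero polynomial in the $a_{d,e}$. In the same way, $C_{\min}$ edge-disjoint paths from $\sigma_i$ to $\rho$ give a nonzero minor for each $i$.

Since the graph is acyclic, the matrix depends on any one coefficient $a$ in the form $H_0+aH_1$, where $H_1$ has rank at most one. Each minor therefore has degree at most one in each variable. The product of the $s+1$ minors has degree at most $s+1<|\F|$ in each variable, so it is nonzero at some point over $\F$. This gives \eqref{eq:ranks}.

For Step 2, let $j\le\ell$. By \eqref{eq:ranks},
\[
\dim(\mH_W+\mB_{j-1})\le r+\ell-1<\dim\mH,\qquad\dim\pi_i(\mB_{j-1})\le\ell-1<\dim\pi_i(\mH).
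\]
So each of the $|\mW_r|+s$ requirements in \eqref{eq:greedy} excludes a proper subspace of $\mH$. Fewer than $|\F|$ proper subspaces cannot cover $\mH$, and hence $b_j$ exists. This completes the proof of Theorem~\ref{thm:main}.

\subsection{An Example}

Theorem~\ref{thm:main} shows that security costs no rate exactly when $r\le C_{\min}^S-C_{\min}$, and that a positive rate is possible exactly when $r<C_{\min}^S$. The capacity exceeds the earlier lower bound $(C_{\min}-r)^+$ whenever $C_{\min}<C_{\min}^S$ and $0<r<C_{\min}^S$.

\begin{example}
Join each of $s\ge2$ sources directly to $\rho$ by $h$ parallel edges. Then $C_{\min}=h$ and $C_{\min}^S=sh$. The capacity stays equal to $h$ up to $r=(s-1)h$, whereas the earlier lower bound is zero from $r=h$ on.
\end{example}

\section{The Linear Capacity for an Arbitrary Linear Security Function}\label{sec:linear}

\begin{thm}\label{thm:linear}
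For every network $\mN$, every $r\ge0$ and every nonzero subspace $Z\subseteq\Fq^s$,
\[
\hClin(\mN,r,Z)=\Gamma(\mN,r,Z),
\]
and some admissible linear code has exactly this rate.
\end{thm}

Throughout this section, $\K$ is the algebraic closure of $\Fq$. A subspace of $\K^b$ is \emph{defined over $\Fq$} if it has a basis in $\Fq^b$. We identify such a subspace with the corresponding subspace of $\Fq^b$.

\subsection{An Algebraic Tool}

For a linear space $\mM$ of matrices and a subspace $V$, let $\mM V$ be the span of all vectors $Bv$ with $B\in\mM$ and $v\in V$. We quote the following result on noncommutative rank.

\begin{thm}[see \cite{FR,IQS1,IQS2}]\label{thm:ncrank}
Let $\mM\subseteq\K^{a\times a}$ be a linear space with $\dim\mM V\ge\dim V$ for every subspace $V\subseteq\K^a$. Then $\mM\otimes\K^{\tau\times\tau}$ contains an invertible matrix for some integer $\tau\ge1$.
\end{thm}

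\begin{lem}\label{lem:rect}
Let $\mM\subseteq\K^{a\times b}$ be spanned by matrices over $\Fq$. Suppose that $\dim\mM V\ge\dim V$ for every $V\subseteq\K^b$ defined over $\Fq$. Then there is an integer $\tau_0\ge1$ such that $\mM\otimes\K^{\tau\times\tau}$ contains an injective matrix for every multiple $\tau$ of $\tau_0$.
\end{lem}

\begin{IEEEproof}
The function $\delta(V)=\dim V-\dim\mM V$ satisfies $\delta(V+V')+\delta(V\cap V')\ge\delta(V)+\delta(V')$. Its maximizers are thus closed under sums, and there is a unique largest one. This subspace is preserved by the coordinatewise map $x\mapsto x^q$, so its reduced echelon basis lies in $\Fq^b$. Hence $\delta\le0$ on all subspaces of $\K^b$. In particular, $a\ge b$.

Append $a-b$ unconstrained columns to the matrices in $\mM$. The resulting space of square matrices meets the hypothesis of Theorem~\ref{thm:ncrank}, because it maps any subspace not contained in $\K^b\times\{0\}$ onto $\K^a$. Deleting the added columns from an invertible matrix gives an injective matrix for some $\tau_0$. Direct sums handle the multiples of $\tau_0$.
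\end{IEEEproof}

\subsection{Code Construction}

By Theorem~\ref{thm:linupper}, we may assume that $\Gamma(\mN,r,Z)=\ell/n$ for positive integers $\ell$ and $n$. A \emph{scheme of order $\tau$} consists of matrices $A_{e,e'}\in\K^{n\tau\times n\tau}$ for all pairs with $\head(e)=\tail(e')$, and matrices $D_e\in\K^{n\tau\times\ell\tau}$ for $e\in\In(\rho)$.

Each edge carries a row vector $y_e\in\K^{n\tau}$. The vectors on $\Out(\sigma_i)$ are free and together form $x_i$. Every other edge $e'$ carries $y_{e'}=\sum_{e\in\In(\tail(e'))}y_eA_{e,e'}$. The sink outputs
\[
\sum_{e\in\In(\rho)}y_eD_e=\sum_{i=1}^sx_iT_i ,
\]
where the entries of the matrices $T_i$ are polynomials in those of the scheme. Put $m_i=x_iT_i$ and $x=(x_1,\dots,x_s)$.

Call $W\subseteq\mE$ \emph{linked} if its edges are the last edges of $|W|$ edge-disjoint paths that start at sources. We require the following of a scheme:
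\begin{itemize}
\item[(P$_i$)] $T_i$ has rank $\ell\tau$;
\item[(Q$_W$)] the linear map $x\mapsto\big(\zeta(m_1,\dots,m_s),\,y_W\big)$ is onto $\K^{\ell\tau\dim Z}\times\K^{n\tau|W|}$.
\end{itemize}

\begin{lem}\label{lem:Q}
For each linked $W\in\mW_r$ there is an integer $\tau_W\ge1$ such that, for every multiple $\tau$ of $\tau_W$, some scheme of order $\tau$ satisfies {\rm(Q$_W$)}.
\end{lem}

We prove the lemma in the next subsection, after deducing the theorem.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:linear}]
Let $\tau$ be a common multiple of the numbers $\tau_W$. Since $\ell\le nC_{\min}$, routing along $C_{\min}$ edge-disjoint paths from $\sigma_i$ gives a scheme with (P$_i$). Each requirement is a full-rank condition, so it defines a nonempty Zariski-open set of schemes. Finitely many such sets have a common point. Hence one scheme satisfies every (P$_i$), and (Q$_W$) for every linked $W\in\mW_r$. Its entries lie in a finite extension $\F$ of $\Fq$.

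Work over $\F$, and let $\sigma_i$ draw $x_i$ uniformly from the solutions of $x_iT_i=M_i$, as in Section~\ref{subsec:construction}. The sink outputs $\sum_iM_i$, and $x$ is uniform. By (Q$_W$), $y_W$ is independent of $\zeta(M_1,\dots,M_s)$ for every linked $W\in\mW_r$.

For an arbitrary $W\in\mW_r$, let $W^*$ be a smallest edge set meeting every path that starts at a source and ends with an edge of $W$. Then $|W^*|\le r$, and $y_W$ is a function of $y_{W^*}$. By Menger's theorem there are $|W^*|$ edge-disjoint such paths. Truncating them at $W^*$ shows that $W^*$ is linked. So the code is secure, and its rate is $\ell/n$.
\end{IEEEproof}

\subsection{Existence of the Scheme}

We prove Lemma~\ref{lem:Q} by expressing a leak as a nonzero solution of a linear system. A subspace violating the hypothesis of Lemma~\ref{lem:rect} then yields a labeling. This last step is of a kind familiar from the stability theory of quiver representations \cite{King}.

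\begin{IEEEproof}[Proof of Lemma~\ref{lem:Q}]
\emph{Step 1: leaks.} Suppose that a scheme violates (Q$_W$). Then there are column vectors $\lambda_i\in\K^{\ell\tau}$ and $\alpha_e\in\K^{n\tau}$, not all zero, such that the rows of $\Lambda=[\,\lambda_1\ \cdots\ \lambda_s\,]$ lie in $Z$ and
\begin{equation}\label{eq:leak}
\sum_{i=1}^sm_i\lambda_i+\sum_{e\in W}y_e\alpha_e=0\qquad\text{for all }x.
\end{equation}
Regard $\one$ as a row vector. Put $\Psi_e=\alpha_e\one$ for $e\in W$, and $\Psi_e=0$ otherwise. Define $n\tau\times s$ matrices $\Phi_e$ by the backward recursion
\begin{equation}\label{eq:back}
\Phi_e=\Psi_e+\sum_{e'\in\Out(\head(e))}A_{e,e'}\Phi_{e'}+D_e\Lambda ,
\end{equation}
where $D_e=0$ for $e\notin\In(\rho)$. Multiply \eqref{eq:back} on the left by $y_e$ and sum over $e$. The terms $y_e\Phi_e$ of edges that do not leave a source cancel, and we obtain
\[
\sum_{j=1}^s\sum_{e\in\Out(\sigma_j)}y_e\Phi_e=\sum_{e\in W}y_e\Psi_e+\Big(\sum_{j=1}^sm_j\Big)\Lambda .
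\]
Take $x_j=0$ for all $j\ne i$. By \eqref{eq:leak}, the $i$th entry of the right side is zero for every $x_i$. Hence the $i$th column of $\Phi_e$ vanishes for each $e\in\Out(\sigma_i)$.

\emph{Step 2: a space of linear maps.} Let $\mathcal D_\tau$ be the space of all tuples $\big((\Phi_e)_{e\in\mE},\Lambda,(\Psi_e)_{e\in W}\big)$ of matrices of the above sizes such that
\begin{itemize}
\item the $i$th column of $\Phi_e$ is zero for $e\in\Out(\sigma_i)$;
\item the rows of $\Lambda$ lie in $Z$, and the rows of each $\Psi_e$ lie in $\langle\one\rangle$.
\end{itemize}
Given a scheme and further $n\tau\times n\tau$ matrices $B_e$ and $B'_e$, consider the map that sends such a tuple to
\begin{equation}\label{eq:map}
\Big(B_e\Phi_e-B'_e\Psi_e-\sum_{e'\in\Out(\head(e))}A_{e,e'}\Phi_{e'}-D_e\Lambda\Big)_{e\in\mE},
\end{equation}
again with $\Psi_e=0$ for $e\notin W$.

If one of these maps is injective, then so is one in which all $B_e$ and $B'_e$ are invertible, since both conditions are Zariski-open. The scheme $(B_e^{-1}A_{e,e'},\,B_e^{-1}D_e)$ then satisfies (Q$_W$). For otherwise Step 1 gives a nonzero solution of its recursion \eqref{eq:back} in $\mathcal D_\tau$, and replacing $\Psi_e$ by $(B'_e)^{-1}B_e\Psi_e$ gives a nonzero element of the kernel of \eqref{eq:map}.

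For $\tau=1$, the maps \eqref{eq:map} form a linear space $\mM$ spanned by maps over $\Fq$. For general $\tau$, every entry of every coefficient matrix is replaced by an arbitrary $\tau\times\tau$ block, so the maps form $\mM\otimes\K^{\tau\times\tau}$. By Lemma~\ref{lem:rect}, it remains to rule out a subspace $V\subseteq\mathcal D_1$, defined over $\Fq$, with $\dim\mM V<\dim V$.

\emph{Step 3: from $V$ to a labeling.} Suppose that such a $V$ exists. As the tuple ranges over $V$, let $V_e$, $V'_e$ and $U_\rho$ be the spans of the rows of $\Phi_e$, $\Psi_e$ and $\Lambda$, respectively. For $v\ne\rho$, put $U_v=\sum_{e\in\Out(v)}V_e$. All these spaces are defined over $\Fq$. Moreover $U_\rho\subseteq Z$, and the vectors in $U_{\sigma_i}$ have $i$th coordinate zero. Let $W'\subseteq W$ consist of the edges with $V'_e=\langle\one\rangle$; for all other edges, $V'_e=\{0\}$. Clearly
\[
\dim V\le n\sum_{e}\dim V_e+\ell\dim U_\rho+n|W'|.
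\]
A coefficient matrix with a single nonzero entry copies any chosen row of its argument to any chosen row of one component of \eqref{eq:map}. Therefore
\[
\dim\mM V=n\sum_e\dim\big(V_e+V'_e+U_{\head(e)}\big).
\]
Define $w_e=\dim(U_{\tail(e)}+V'_e+U_{\head(e)})-\dim U_{\tail(e)}$. Since $V_e\subseteq U_{\tail(e)}$, we have $w_e\le\dim(V_e+V'_e+U_{\head(e)})-\dim V_e$. The inequality $\dim\mM V<\dim V$ now gives
\begin{equation}\label{eq:shrunk}
n\Big(\sum_ew_e-|W'|\Big)<\ell\dim U_\rho .
\end{equation}

We have $w_e\ge c_e(U)\ge c_e(\overline U)$ for all $e$. In particular, $\sum_ew_e-|W'|\ge c(U)-r$. Next, take edge-disjoint paths from the sources that end with the edges of $W'$. On each path, let $e$ be the first edge with $\one\in V'_e+U_{\head(e)}$; the last edge has this property. Then $\one\notin U_{\tail(e)}$, because $\tail(e)$ is either a source or the head of the preceding edge. It follows that $w_e=c_e(\overline U)+1$. These $|W'|$ edges are distinct, so $\sum_ew_e-|W'|\ge c(\overline U)$.

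Thus \eqref{eq:shrunk} yields $n\gamma(U)<\ell\dim U_\rho$. As $\gamma(U)\ge0$, we have $U_\rho\ne\{0\}$. So $U$ is a labeling with $\gamma(U)/\dim U_\rho<\ell/n$, contrary to \eqref{eq:Gamma}.
\end{IEEEproof}

\section{Comparison of Linear and Nonlinear Codes}\label{sec:compare}

\subsection{Partial Sums and Two Sources}

\begin{thm}\label{thm:two}
Let $\{I_1,I_2\}$ be a partition of $S$ into nonempty blocks. Put $p_j=\one_{I_j}$ and $P=\langle p_1,p_2\rangle$. If $Z=\langle p_1\rangle$ or $Z=P$, then
\[
\hC(\mN,r,Z)=\hClin(\mN,r,Z)=\Gamma(\mN,r,Z).
\]
This value is the minimum of $C_{\min}$ and the bounds \eqref{eq:cuts} of the valid cut systems with partition $\{S\}$ or $\{I_1,I_2\}$.
\end{thm}

The first case is the protection of an arbitrary partial sum, such as one source message. The second case includes source security for $s=2$. Over $\F_2$, Theorems~\ref{thm:main} and~\ref{thm:two} together cover every scalar linear security function.

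\begin{IEEEproof}
By Theorems~\ref{thm:cuts} and~\ref{thm:linear}, it suffices to find, for each labeling $U$, a valid cut system of the stated kind whose bound is at most $\gamma(U)/\dim U_\rho$.

First replace each $U_v$ by $U_v\cap P$. This preserves $U_\rho$ and does not increase $\gamma$. Indeed, $c_e(U)$ and $c_e(\overline U)$ are the codimensions in $U_{\head(e)}$ of its intersections with $U_{\tail(e)}$ and $\overline U_{\tail(e)}$, and $\overline U_v\cap P=(U_v\cap P)+\langle\one\rangle$.

If $U_\rho=\langle\one\rangle$, take the single block $S$ and $A_1=\{v:\one\notin U_v\}$. Then $c(U)\ge|\partial A_1|$, so $\gamma(U)\ge(|\partial A_1|-r)^+$. This is the bound obtained when $W$ consists of $\min\{r,|\partial A_1|\}$ edges of $\partial A_1$. From now on, assume $U_\rho\ne\langle\one\rangle$.

Suppose that a line $L\subset P$ other than $\langle p_1\rangle$ and $\langle p_2\rangle$ occurs as a label. The set $R=\{v:U_v=L\}$ contains no source. Let $a$ count the edges entering $R$ from nodes labeled $\{0\}$. Let $b$ count the edges from $R$ to nodes outside $R$ with a nonzero label. Obtain $U^+$ and $U^-$ by relabeling $R$ with $P$ and $\{0\}$, respectively. Checking the edges that enter and leave $R$ gives
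\[
c(U^+)=c(U)+a-b,\qquad c(U^-)\le c(U)+b-a .
\]
The number $c(\overline U)$ counts the edges leaving $\{v:U_v\subseteq\langle\one\rangle\}$. Hence
\begin{align*}
c(\overline{U^+})&=c(\overline U)+a-b,& c(\overline{U^-})&=c(\overline U)&&\text{if }L=\langle\one\rangle,\\
c(\overline{U^+})&=c(\overline U),& c(\overline{U^-})&\le c(\overline U)+b-a&&\text{if }L\ne\langle\one\rangle.
\end{align*}
If $\rho\notin R$, pass to $U^+$ when $a\le b$ and to $U^-$ otherwise. This does not increase $\gamma$. If $\rho\in R$, then $Z=P$ and $L\ne\langle\one\rangle$, so $a\le c(\overline U)\le\gamma(U)$. In this case pass to $U^+$. It satisfies $\gamma(U^+)\le\gamma(U)+a\le2\gamma(U)$, while the dimension at $\rho$ doubles. In both cases $L$ is eliminated and $\gamma(U)/\dim U_\rho$ does not increase.

After finitely many steps, all labels lie in $\{\{0\},\langle p_1\rangle,\langle p_2\rangle,P\}$. Put $A_j=\{v:p_j\notin U_v\}\supseteq I_j$. Then $c(U)=|\partial A_1|+|\partial A_2|$ and $|J|=\dim U_\rho$, and $p_j\in Z$ for $j\in J$. An edge satisfying \eqref{eq:save} has $U_{\tail(e)}+U_{\head(e)}=P\ne U_{\tail(e)}$. So it lies in some $\partial A_j$, and neither $A_j$ contains both of its ends. Taking $c(U)-\gamma(U)$ such edges as $W$ gives the required cut system.
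\end{IEEEproof}

\begin{example}\label{ex:frac}
Take two sources and relay nodes $\mu,\omega,\nu_1,\nu_2$, and let $r=1$. For $i=1,2$, join $\sigma_i$ to each of $\mu$ and $\nu_i$ by two parallel edges. Add single edges $(\mu,\omega)$, $(\omega,\rho)$, $(\omega,\nu_i)$ and $(\nu_i,\rho)$. Here $C_{\min}=2$ and $C_{\min}^S=3$, so the capacity for target-function security is $2$.

For source security, the cut system with $A_i=\{\sigma_i,\mu,\nu_i\}$ and $W=\{(\mu,\omega)\}$ gives the bound $(2+2-1)/2=3/2$. The following $(3,2)$ code attains it. Let $\sigma_i$ hold $(m_{i1},m_{i2},m_{i3})$ and a key symbol $k_i$. Each source sends its data to the relays in two additive shares, one on each parallel edge. The edges leaving $\mu$ and $\omega$ all carry
\[
(k_1+m_{21},\ k_2+m_{12}).
\]
The edges $(\nu_1,\rho)$ and $(\nu_2,\rho)$ carry, respectively,
\[
(m_{11}-k_1,\ m_{13}+k_2+m_{12})\quad\text{and}\quad(m_{22}-k_2,\ m_{23}+k_1+m_{21}).
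\]
Each of the three pairs is uniform given the messages, and together they determine the three sums. So the capacity for source security is $3/2$.
\end{example}

\subsection{Insufficiency of Linear Codes for Source Security}

Linear codes are known to be insufficient for general network coding \cite{DFZ} and for index coding \cite{LS}. We show that they are insufficient even for computing one sum at one sink under source security.

\begin{thm}\label{thm:nonlinear}
For every finite field $\Fq$ there are a network $\mN$ and a security level $r$ such that
\[
\hClin(\mN,r,\Fq^s)<\hC(\mN,r,\Fq^s).
\]
\end{thm}

We use the set system of Frankl and Wilson \cite{FW}. The idea of playing two characteristics against each other in such a system comes from Alon \cite{Alon} and Lubetzky and Stav \cite{LS}.

Let $p$ be the characteristic of $\Fq$. Let $\mF$ be the family of all $(p^2-1)$-subsets of $\{1,\dots,t\}$, and put $N=|\mF|$. Write $A\sim B$ if $|A\cap B|\equiv-1\pmod p$; in particular, $A\sim A$. Let $m$ be the rank over $\Fq$ of the $0$--$1$ matrix of this relation.

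\begin{lem}\label{lem:FW}
For large $t$ there are an integer $h$ with $hm<N$ and a map $\psi:\Fq^{\mF}\to\Fq^h$ with the following property. For every $B\in\mF$, the coordinate $k_B$ of a vector $k\in\Fq^{\mF}$ is a function of $\psi(k)$ and $(k_A:A\not\sim B)$.
\end{lem}

\begin{IEEEproof}
By Lucas' theorem, the $(A,B)$ entry of the matrix is $\binom{|A\cap B|}{p-1}\bmod p$. This binomial coefficient counts the $(p-1)$-sets contained in both $A$ and $B$, so $m\le\binom t{p-1}$.

Identify $\Fq$, as a set, with $\{0,\dots,q-1\}$. Let $\psi(k)$ record the \emph{integer} sums $\sum_{A\supseteq T}k_A$ for all $T\subseteq\{1,\dots,t\}$ with $|T|<p$. This takes
\[
h=\lceil\log_q(qN)\rceil\sum_{i<p}\binom ti=O(t^{p-1}\log t)
\]
symbols. Since $N=\Theta(t^{p^2-1})$ and $p^2-1>2p-2$, we have $hm<N$ for large $t$.

Write $g(x)=\prod_{j=1}^{p-1}(x-jp+1)$ as $\sum_{i<p}g_i\binom xi$ with integers $g_i$. Then $\psi(k)$ determines
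\[
\sum_{i<p}g_i\sum_{T\subseteq B,\ |T|=i}\ \sum_{A\supseteq T}k_A=\sum_{A\in\mF}g(|A\cap B|)\,k_A .
\]
The coefficient of $k_A$ is zero if $A\sim B$ and $A\ne B$. The coefficient of $k_B$ is $p^{p-1}(p-1)!\ne0$. So $k_B$ is determined as claimed.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:nonlinear}]
Take $t$, $h$ and $\psi$ from Lemma~\ref{lem:FW}, and put $r=N$. The sources are $\sigma_0$ and $\sigma_A$ for $A\in\mF$. The relay nodes are $\omega$, $\omega'$, and $\mu_B,\nu_B$ for $B\in\mF$. A \emph{wide link} means $(r+1)(2N+h)$ parallel edges. The network has
\begin{itemize}
\item wide links from $\sigma_A$ to $\omega$, to each $\mu_B$ with $A\sim B$, and to each $\nu_B$ with $A\not\sim B$;
\item wide links from $\sigma_0$ to $\omega$, to $\rho$, and to every $\nu_B$;
\item one edge $(\mu_B,\nu_B)$ and one edge $(\nu_B,\rho)$ for each $B$;
\item $h$ parallel edges from $\omega$ to $\omega'$, and $h$ parallel edges from $\omega'$ to each $\nu_B$.
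\end{itemize}
The edges $(\nu_B,\rho)$ separate each $\sigma_A$ from $\rho$, so $\hC\le C_{\min}\le N$.

\emph{A nonlinear $(N,1)$ code.} Index the message of $\sigma_A$ as $(M_{A,B}:B\in\mF)$. Each symbol sent over a wide link is split, with fresh randomness, into $r+1$ additive shares on distinct edges.

The source $\sigma_A$ draws a uniform key $K_A\in\Fq$ and sends it to $\omega$. It sends $M_{A,A}+K_A$ to $\mu_A$, and $M_{A,B}$ to every other $\mu_B$ with $A\sim B$. It sends $(M_{A,B},K_A)$ to $\nu_B$ if $A\not\sim B$. The source $\sigma_0$ draws independent uniform pads $Q\in\Fq^h$ and $Q_B\in\Fq$. It sends $Q$ to $\omega$, sends $(Q,Q_B)$ to $\nu_B$, and sends all the $Q_B$ and its own message to $\rho$.

Let $K=(K_A:A\in\mF)$. The node $\mu_B$ transmits $K_B+\sum_{A\sim B}M_{A,B}$. The node $\omega$ transmits $\psi(K)+Q$, which $\omega'$ forwards. By Lemma~\ref{lem:FW}, $\nu_B$ can recover $K_B$. It transmits $Q_B+\sum_{A\in\mF}M_{A,B}$, and the sink obtains the sum of all the messages.

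Given the messages, the values transmitted by $\omega$, the $\mu_B$ and the $\nu_B$ are jointly uniform, because $Q$, the $K_B$ and the $Q_B$ are independent and uniform. Any $r$ edges of the wide links show only shares that are independent of the messages and of these keys and pads. So the code is source secure, and $\hC=N$.

\emph{The bound for linear codes.} Let $z_B\in\Fq^s$ be the indicator vector of $\{\sigma_A:A\sim B\}$. Label each source by the space of all vectors that vanish at its own coordinate, and put
\[
U_{\mu_B}=\langle\one-z_B\rangle,\qquad U_{\nu_B}=\langle z_B\rangle,\qquad U_\omega=\{0\},\qquad U_{\omega'}=U_\rho=\langle z_B:B\in\mF\rangle .
\]
Then $\dim U_\rho=m$. We have $c_e(U)=0$ on the wide links and on the edges leaving $\omega'$. Each edge from $\omega$ to $\omega'$ has $c_e(U)=m$, and each edge $(\nu_B,\rho)$ has $c_e(U)=m-1$. Each of the $N=r$ edges $(\mu_B,\nu_B)$ has $c_e(U)\le1$ and $c_e(\overline U)=0$. Hence $\gamma(U)\le hm+N(m-1)$, and Theorem~\ref{thm:linupper} gives
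\[
\hClin\le N+h-\frac Nm<N .
\]
This proves the theorem.
\end{IEEEproof}

Over a field of characteristic greater than $p$, the sums defining $\psi$ can be taken in the field itself, since $p^{p-1}(p-1)!$ is nonzero there. The code above is then linear. So on this one network, the linear capacity for source security depends on the characteristic.

\section{Conclusion}\label{sec:concl}

The capacity for computing an algebraic sum under target-function security is $\min\{C_{\min},(C_{\min}^S-r)^+\}$ on every network, and linear codes attain it. For an arbitrary linear security function, the linear capacity is given by \eqref{eq:Gamma}. It coincides with the unrestricted capacity for partial sums and for source security with two sources. We have not determined the unrestricted capacity for source security with three or more sources, or for general $Z$. By Theorem~\ref{thm:nonlinear}, it can exceed the linear capacity, so a general solution will require nonlinear codes.

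\end{document}
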